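\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Well-posedness of mean curvature flow\\ with contact angle hysteresis}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

We consider forced mean curvature flow in a bounded domain of $\R^N$, when the contact angle is a monotone and possibly discontinuous function of the speed of the contact line. The model case is rate-independent hysteresis, in which the line is pinned while the angle lies between a receding and an advancing value. There are two main results. The first is a comparison principle, which yields a unique global level-set flow. It holds in every dimension, without convexity of the domain, with time-dependent data, and for every monotone law that keeps the angle away from $0$ and $\pi$. The second states that, in the plane, the flow with Young's law on a finely patterned wall converges for all times to the flow with hysteresis.
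\bigbreak

\section{Introduction}

\subsection{Mean curvature flow and contact laws}

The model problem of this paper is
\begin{equation}\label{model}
\left\{\begin{array}{ll}
u_t=|Du|\Big(\operatorname{div}\dfrac{Du}{|Du|}+f(x,t)\Big) & \mbox{in } \Omega\times(0,T),\\[3mm]
\partial_\nu u+|D_\parallel u|\,\gamma\Big(\dfrac{u_t}{|D_\parallel u|}\Big)=0 & \mbox{on } \dO\times(0,T).
\end{array}\right.
\end{equation}
Here $\nu$ is the outer unit normal, $D_\parallel u$ is the tangential gradient and $\gamma$ is non-decreasing. The boundary of the phase $\{u>0\}$ moves by mean curvature with the force $f$. It meets the wall $\dO$ along a contact line, which advances at speed $V=u_t/|D_\parallel u|$. The contact angle $\theta$, measured inside the phase, satisfies $\cot\theta=\partial_\nu u/|D_\parallel u|$. So the boundary condition reads $-\cot\theta=\gamma(V)$, and a constant $\gamma$ gives Young's law.

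On real walls, the contact line stays at rest for a whole interval $[\theta_r,\theta_a]$ of angles. The simplest law with this feature is
\begin{equation}\label{hyst}
\theta=\theta_a \ \mbox{ if } V>0,\qquad \theta_r\le\theta\le\theta_a\ \mbox{ if } V=0,\qquad \theta=\theta_r\ \mbox{ if } V<0 .
\end{equation}
It corresponds to a function $\gamma$ with a jump at $V=0$. It acts as a Neumann condition where the line moves and as a Dirichlet condition where it is pinned, and the two regions are unknown. Our purpose is to show that such laws determine the motion for all times.

\vspace{0.5cm}
\textbf{Comparison with known results.}
The level-set method of Chen, Giga and Goto \cite{CGG} and Evans and Spruck \cite{ES} was extended to right contact angles by Giga and Sato \cite{GS}. Barles \cite{Ba} and Ishii and Sato \cite{IS} proved comparison in general domains for oblique conditions that include Young's law. Approximation results for contact angle flows, such as \cite{EJ}, rely on these theorems. For singular equations like \eqref{model}, they do not allow the boundary condition to involve $u_t$.

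For laws that depend on the speed, Giga and Hamamuki \cite{GH} proved comparison in a half space when $\gamma$ is linear. Hamamuki \cite{Ha} considered conditions with no normal derivative, also in a half space. In bounded domains, Giga, Onoue and Takasao \cite{GOT} obtained varifold solutions for the linear law, under a hypothesis on the discrepancy measure.

Hysteresis has mostly been studied in quasi-static models. Alberti and DeSimone \cite{AD} constructed energetic evolutions of drops; see Collins and Feldman \cite{CF} for a recent development. Feldman, Kim and Po\v z\'ar \cite{FKP} developed a viscosity theory for a linearized model of Bernoulli type. The closest parabolic result is due to Feldman and Huang \cite{FH}. They treat the heat equation in a half ball as a simplified model, derive a rate-independent Neumann condition by homogenization, and prove comparison for it. They point out that the test functions of \cite{Ba} are unavailable for lack of obliqueness. Their condition is also discontinuous in the tangential gradient, and we do not cover it. To our knowledge, no comparison or uniqueness theorem was known for mean curvature flow with the law \eqref{hyst}, even on a flat wall.

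The pinning of capillary surfaces by a periodic wall was established, at equilibrium, by Caffarelli and Mellet \cite{CM}. Matano, Nakamura and Lou \cite{MNL} showed that the homogenized speed of curvature-driven travelling waves in a saw-toothed band is set by the extreme slope of the wall.

\vspace{0.5cm}
\textbf{Contributions of the paper.}
We prove comparison between semicontinuous sub- and super-solutions for every bounded non-decreasing $\gamma$, with no continuity in $V$. The law and the equation may be anisotropic and may depend on position and time. In particular the load can be reversed, which is when hysteresis is observed. We deduce that the level-set flow exists, is unique and is stable with respect to the law. We then derive \eqref{hyst} from Young's law in the plane, globally in time.

Two restrictions should be noted. Since $\gamma$ is bounded, the linear law of \cite{GH} is not included. Also, as always in the level-set method, an individual level set may fatten.

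\vspace{0.5cm}
\textbf{Comments and difficulties.}
Our starting point is the test function of Guerand \cite{Gu}, who credits Monneau and \cite{FIM} with the idea of coupling time and space. For a first-order equation on a half line with the condition $u_t+G(u_x)=0$, she doubles variables with a function
$$f(\tau)+g(w)+wE(\tau),\qquad f'+G(E)=0,$$
where $\tau$ and $w$ are the rescaled time and space offsets. At $w=0$, the boundary condition ties the normal slope to the time derivative. The sign of the boundary operator then follows the sign of $w$, so neither solution can use its boundary inequality.

Pinning is a flat part of $G$, across which $E$ would have to jump. In \cite{Gu}, flat parts are removed by approximating $G$ uniformly. For a geometric law this creates an error proportional to $|Du|$, which cannot be absorbed. We proceed differently, with three ingredients.
\begin{enumerate}
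\item The test function has a convex \emph{edge} along $w=0$, where $w$ is now the difference of the distances to the wall. The edge is wide enough to contain all admissible angles. Once the maximum point is known, we round it off so that its slope $c$ at $w=0$ solves Guerand's relation, here $c+\gamma(V)=0$. No continuity of $\gamma$ is needed for this. The choice of an intermediate normal slope after maximizing is in the spirit of Lions and Souganidis \cite{LS}.
\item Rounding the edge produces unbounded second derivatives in $w$. But an interface transverse to the wall diffuses in the normal direction. We multiply one of the two equations by a factor close to $1$ and rotate its diffusion matrix, so that the two normal diffusions agree exactly. The large term then drops out. The freedom to choose the factorization of a diffusion matrix goes back to Ishii and Lions \cite{IL}.
\item The test function is constant in space on a cone around the time axis. This takes care of the singularity at $Du=0$, as in the flattening arguments of \cite{Gi,GH}. Outside the cone, the space offset controls the time offset, which allows time-dependent data.
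\end{enumerate}
We also use an exponential weight in the distance to the wall, a standard device for Neumann problems \cite{Ba}.

\subsection{Main theorems}

Let $N\ge2$, let $\Omega\subset\R^N$ be a bounded open set with $C^3$ boundary, and let $T>0$. We study
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t+F(x,t,Du,D^2u)=0 & \mbox{in } \Omega\times(0,T),\\
B(x,t,u_t,Du)=0 & \mbox{on } \dO\times(0,T).
\end{array}\right.
\end{equation}
With $p_\parallel=p-(p\cdot\nu(x))\nu(x)$, the operators are
\begin{align*}
F(x,t,p,X)&=-\operatorname{tr}\big(\sigma\sigma^\top(x,t,p)X\big)+H(x,t,p) &&(p\ne0),\\
B(x,t,q,p)&=p\cdot\nu(x)+|p_\parallel|\,\gamma\Big(x,t,\frac{p_\parallel}{|p_\parallel|},\frac{q}{|p_\parallel|}\Big),
\end{align*}
where the last term is $0$ if $p_\parallel=0$. We make two assumptions throughout.
\begin{itemize}
\item[(F)] The $N\times N$ matrix $\sigma$ and the function $H$ are positively homogeneous in $p$, of degrees $0$ and $1$. They are Lipschitz on $\Om\times[0,T]\times\mathbb S^{N-1}$, and $\ker\sigma^\top(x,t,p)=\R p$.
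\item[(G)] The function $\gamma:\dO\times[0,T]\times\mathbb S^{N-1}\times\R\to\R$ satisfies $|\gamma|\le\Gamma$ for some $\Gamma$. There is $L>0$ such that, with $\ell=|x-y|+|t-s|+|e-e'|$,
$$V-V'>L\ell\,(1+|V|+|V'|)\quad\Longrightarrow\quad\gamma(y,s,e',V')\le\gamma(x,t,e,V)+L\ell .$$
\end{itemize}

The equation in \eqref{model} satisfies (F) when $f$ is Lipschitz, with $\sigma=I-p\otimes p/|p|^2$ and $H=-f|p|$. If $\gamma$ depends only on $V$, then (G) says exactly that $\gamma$ is bounded and non-decreasing. More generally, (G) holds for
$$\gamma=\gamma_0(x,t,e)+\gamma_1(x,t,e)\,\beta\big(\gamma_2(x,t,e)V+\gamma_3(x,t,e)\big),$$
where $\beta$ is any bounded non-decreasing function, the $\gamma_i$ are Lipschitz, $\gamma_1\ge0$ and $\gamma_2>0$. Taking $\beta=\operatorname{sign}$, we obtain \eqref{hyst} for all Lipschitz angles $0<\theta_r(x,t)\le\theta_a(x,t)<\pi$. Solutions are defined in Section 2.

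\begin{thm}[Comparison principle]\label{thm:comp}
Assume (F) and (G). Let $u$ be a sub-solution and $v$ a super-solution of \eqref{eq}, with $u(\cdot,0)\le v(\cdot,0)$ on $\Om$. Then $u\le v$ on $\Om\times[0,T)$.
\end{thm}

\begin{thm}[Level-set flow]\label{thm:flow}
Assume (F) and (G), and let $u_0\in C(\Om)$.
\begin{enumerate}
\item Problem \eqref{eq} has a unique solution $u$ with $u(\cdot,0)=u_0$.
\item The set $\{u\ge0\}$ depends on $u_0$ only through $\{u_0\ge0\}$, and increases with it. The same holds for $\{u>0\}$ and $\{u_0>0\}$.
\item Let $\gamma_j$ satisfy (G), with a common $\Gamma$ and arbitrary constants $L_j$. Assume that $\gamma_*(Z)\le\liminf\gamma_j(Z_j)$ and $\limsup\gamma_j(Z_j)\le\gamma^*(Z)$ whenever $Z_j\to Z$, where $\gamma_*$ and $\gamma^*$ are the semicontinuous envelopes. Then the corresponding solutions with datum $u_0$ converge to $u$, locally uniformly in $\Om\times[0,T)$.
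\end{enumerate}
\end{thm}

For instance, replacing $\operatorname{sign}V$ by $\tanh(jV)$ in \eqref{hyst} gives flows that converge to the rate-independent one. The next result obtains the same limit from laws that do not depend on the speed at all.

\begin{thm}[Effective law of a patterned wall]\label{thm:hom}
Let $N=2$, assume (F), and let $u_0\in C(\Om)$. Let $\theta_r\le\theta_j\le\theta_a$ be Lipschitz functions from $\dO$ to $(0,\pi)$. Assume that for every $x\in\dO$ there are boundary points $x_j\to x$ and $x_j'\to x$ with
$$\theta_j(x_j)\to\theta_a(x),\qquad\theta_j(x_j')\to\theta_r(x).$$
Let $u_j$ be the solution with datum $u_0$ for Young's law $\gamma=-\cot\theta_j(x)$. Then $u_j$ converges, locally uniformly in $\Om\times[0,T)$, to the solution with datum $u_0$ for the law \eqref{hyst}.
\end{thm}

\begin{rmk}
The assumption holds when $\theta_j$ is a periodic function of $j$ times the arc length, with $\theta_a$ and $\theta_r$ its maximum and minimum. Periodicity plays no role in the proof.
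\end{rmk}

\section{Viscosity solutions}

We give the definition of solutions, and two lemmas used in the comparison proof. We write $Q=\Om\times(0,T)$. We fix a bounded function $b\in C^3(\R^N)$ with bounded derivatives, such that $b<0$ in $\Omega$, $|Db|\le1$, and $b$ is the signed distance to $\dO$ in an open neighbourhood $U$ of $\dO$. We extend the normal by setting $\nu=Db$. There is $C_0>0$ such that, for all $x,y$,
\begin{equation}\label{taylor}
|b(x)-b(y)-\nu(z)\cdot(x-y)|\le C_0|x-y|^2\qquad\mbox{for } z=x \mbox{ and } z=y.
\end{equation}

\subsection{Relaxed solutions}

Stars denote semicontinuous envelopes with respect to all variables. By (F),
\begin{equation}\label{Fbound}
|F_*(x,t,p,X)|+|F^*(x,t,p,X)|\le C(|p|+|X|).
\end{equation}
Let $\underline B$ and $\overline B$ be defined like $B$, with $\gamma_*$ and $\gamma^*$ in place of $\gamma$. Since $\gamma$ is bounded, $\underline B$ is lower semicontinuous and $\overline B$ is upper semicontinuous. The premise in (G) is an open condition, so we may pass to the limit and obtain
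\begin{equation}\label{Genv}
V-V'>L\ell\,(1+|V|+|V'|)\quad\Longrightarrow\quad\gamma^*(y,s,e',V')\le\gamma_*(x,t,e,V)+L\ell .
\end{equation}

\begin{defin}[Relaxed solutions]\label{def}
\begin{enumerate}
\item[i)] A bounded upper semicontinuous function $u$ on $\Om\times[0,T)$ is a \emph{sub-solution} if, whenever $\phi$ is $C^2$ and $u-\phi$ has a local maximum relative to $Q$ at $(x,t)$, we have at this point
$$\phi_t+F_*(x,t,D\phi,D^2\phi)\le0,\qquad\mbox{or}\qquad x\in\dO\ \mbox{ and }\ \underline B(x,t,\phi_t,D\phi)\le0 .$$
\item[ii)] A bounded lower semicontinuous function is a \emph{super-solution} if the reverse inequalities hold at local minima, with $F^*$ and $\overline B$.
\item[iii)] A \emph{solution} is a function that is both.
\end{enumerate}
\end{defin}

We record three consequences of the definition.

First, $u$ is a super-solution if and only if $-u$ is a sub-solution for the data $-F(x,t,-p,-X)$ and $-\gamma(x,t,-e,-V)$, which again satisfy (F) and (G). We refer to this as \emph{symmetry}.

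Second, a $C^2$ function that satisfies $u_t+F_*\le0$ in $\Omega$ and $\underline B\le0$ on $\dO$ pointwise is a sub-solution. Indeed, at a boundary maximum of $u-\phi$ we have $\phi_t=u_t$ and $D\phi=Du-s\nu$ with $s\ge0$, which lowers $\underline B$ by $s$.

Third, $B$ is positively homogeneous in $(q,p)$, and $\sigma^\top p=0$ gives
\begin{equation}\label{geom}
F(x,t,sp,sX+s'p\otimes p)=sF(x,t,p,X)\qquad(s>0,\ s'\in\R).
\end{equation}
Hence $\chi(u)$ is a sub- or super-solution whenever $u$ is, for $\chi\in C^2(\R)$ with $\chi'>0$.

\subsection{Flat test functions and the theorem on sums}

The boundary operator vanishes when $p=0$. The next lemma shows that this does not weaken the definition.

\begin{lem}[Flat test functions]\label{lem:flat}
Let $u$ be a sub-solution. If $u-\phi$ has a local maximum at $(x_0,t_0)\in Q$, where $D\phi=0$ and $D^2\phi=0$, then $\phi_t(x_0,t_0)\le0$. Symmetrically, $\phi_t\ge0$ for a super-solution at such a local minimum.
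\end{lem}

\begin{proof}
If $x_0\in\Omega$, use \eqref{Fbound}. Let $x_0\in\dO$. Adding $|(x-x_0,t-t_0)|^4$ to $\phi$, we may assume that the maximum is strict. As $\mu\downarrow0$, the function $u-\phi-\mu b$ has local maxima at points $(x_\mu,t_\mu)\to(x_0,t_0)$. If $x_\mu\in\dO$, then $(x_\mu,t_\mu)=(x_0,t_0)$, because $b=0$ on $\dO$ and the maximum is strict. The gradient of $\phi+\mu b$ is then $\mu\nu$, so $\underline B=\mu>0$. In all cases, the first alternative of Definition \ref{def} holds for $\phi+\mu b$. We let $\mu\to0$ and use \eqref{Fbound}.
\end{proof}

The following is \cite[Theorem 3.2]{CIL} on the locally compact set $Q$. We keep only the spatial blocks of the matrices, and use the semicontinuity of $F_*,F^*,\underline B,\overline B$ to pass to closed jets.

\begin{lem}[Theorem on sums]\label{lem:sums}
Let $u$ be a sub-solution and $v$ a super-solution. Assume that $u(x,t)-v(y,s)-\Psi(x,t,y,s)$ has a local maximum at a point of $Q\times Q$ near which $\Psi$ is $C^2$, and let $\delta>0$. Then there are symmetric matrices $X,Y$ such that, at this point, $(\Psi_t,D_x\Psi,X)$ satisfies the sub-solution alternative, $(-\Psi_s,-D_y\Psi,Y)$ satisfies the super-solution alternative, and
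$$X\xi\cdot\xi-Y\xi'\cdot\xi'\le D^2_{(x,y)}\Psi\,(\xi,\xi')\cdot(\xi,\xi')+\delta(|\xi|^2+|\xi'|^2)\qquad\mbox{for all }\xi,\xi'\in\R^N.$$
\end{lem}

\section{Comparison principle for discontinuous contact laws}

This section proves Theorem \ref{thm:comp}. We define the test function and state its properties. We then deduce the comparison principle, and verify the properties last.

\subsection{The coupling time and space test function}

Fix $\zeta\in C^2_c(U)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\dO$. Set $A=\Gamma+2$, and let $\Lambda>0$ be a constant chosen in \eqref{Lambda} below. For $x,y\in\Om$, put
$$w=b(x)-b(y),\qquad\lambda=e^{\Lambda(b(x)+b(y))},\qquad\rho(x,y)=\lambda|x-y|+A\zeta(x)|w| .$$
We have $\lambda_0\le\lambda\le1$ for some $\lambda_0>0$. The function $\rho$ is Lipschitz, and
$$\lambda_0|x-y|\le\rho(x,y)\le(1+A)|x-y| .$$
The test function is $\varphi(t-s,\rho(x,y))$, where
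$$\varphi(\tau,\rho)=\tau^6+(\rho^2-\tau^2)_+^3 .$$
The function $\varphi$ is $C^2$, homogeneous of degree $6$ and positive away from the origin. If $|\tau|<\rho$, then
\begin{equation}\label{phibounds}
\rho^6\le C\varphi,\qquad|\varphi_\tau|\le6\rho^5,\qquad0<\varphi_\rho\le6\rho^5,\qquad0<\varphi_{\rho\rho}\le30\rho^4 .
\end{equation}

To round off the edge $w=0$ with a prescribed slope $c\in[-\Gamma,\Gamma]$, we define for $\mu>0$
$$m(w)=A\int_0^w\tanh\Big(\frac r\mu+\operatorname{artanh}\frac cA\Big)dr,\qquad\rho_{c,\mu}(x,y)=\lambda|x-y|+\zeta(x)m(w).$$
The function $m$ is smooth and convex, with $m(0)=0$, $m'(0)=c$ and $|m'|\le A$. As $\mu\to0$, we have $m'\to A\operatorname{sign}w$ and $m''\to0$ locally uniformly on $\{w\neq0\}$. In particular, $\rho_{c,\mu}\to\rho$ uniformly. The function $\rho_{c,\mu}$ is $C^2$ off the diagonal, and its gradient is bounded uniformly in $\mu$.

\begin{thm}[Properties of the test function]\label{thm:test}
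There are $\Lambda,C_*,d_0>0$, depending only on the data, with the following property. Let $(\bar x,\bar t),(\bar y,\bar s)\in Q$, $k>0$ and $q_1,q_2\in\R$ satisfy
\begin{equation}\label{hyp}
d:=|\bar x-\bar y|\le d_0,\qquad|\bar t-\bar s|<\rho(\bar x,\bar y),\qquad q_1-q_2\ge C_*d\,(k+|q_1|+|q_2|).
\end{equation}
Then there is a slope $c\in[-\Gamma,\Gamma]$ for which the following holds. Consider any sequence $\mu\to0$, and points $(x,t),(y,s)\in Q$, numbers $a,a'$ and vectors $p,p'$ depending on $\mu$, such that
$$(x,t,y,s,a,a')\to(\bar x,\bar t,\bar y,\bar s,q_1,q_2),$$
$$p-kD_x\rho_{c,\mu}(x,y)\to0,\qquad p'+kD_y\rho_{c,\mu}(x,y)\to0 .$$
Then, for $\mu$ small enough, we have:
\begin{enumerate}
\item (Gradients) $k/C_*\le|p|,|p'|\le C_*k$ and $|p-p'|\le C_*dk$.
\item (Boundary inequalities) $\underline B(x,t,a,p)>0$ if $x\in\dO$, and $\overline B(y,s,a',p')<0$ if $y\in\dO$.
\item (Matching of the diffusions) There are a number $\kappa>0$ with $|\kappa-1|\le C_*d$, and vectors $\xi_i,\xi_i'$ ($1\le i\le N$) of length at most $C_*$, such that
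$$\sum_i\xi_i\otimes\xi_i=\sigma\sigma^\top(x,t,p),\qquad\sum_i\xi_i'\otimes\xi_i'=\kappa\,\sigma\sigma^\top(y,s,p'),$$
and, at $(x,y)$,
$$|D\rho_{c,\mu}\cdot(\xi_i,\xi_i')|\le C_*d,\qquad D^2\rho_{c,\mu}\,(\xi_i,\xi_i')\cdot(\xi_i,\xi_i')\le C_*d .$$
\end{enumerate}
\end{thm}

\begin{rmk}
The proof is postponed to Section \ref{sec:test}. The point of item 3 is that its bound is uniform in $\mu$, although $D^2\rho_{c,\mu}$ is of order $1/\mu$ near the edge.
\end{rmk}

\subsection{Proof of the comparison principle}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Suppose that $u>v$ at some point. Fix $\eta>0$ so small that $u-v-2\eta/(T-t)$ has a positive maximum. This maximum is not reached at $t=0$. Below, $C$ may depend on $\eta$, $u$ and $v$, but not on $\eps$ or $\mu$.

\vskip0.3cm
\textbf{Step 1: Penalization.}
For $\eps>0$, let $(\bar x,\bar t,\bar y,\bar s)$ be a maximum point of
\begin{equation}\label{double}
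u(x,t)-v(y,s)-\frac1\eps\varphi\big(t-s,\rho(x,y)\big)-\frac\eta{T-t}-\frac\eta{T-s}
\end{equation}
over $(\Om\times[0,T))^2$. The penalty is continuous, non-negative, and vanishes only when $(x,t)=(y,s)$. By \cite[Proposition 3.7]{CIL}, as $\eps\to0$ we have $\varphi/\eps\to0$ at the maximum point, and every limit point lies on the diagonal and maximizes $u-v-2\eta/(T-t)$. So for small $\eps$, the times $\bar t,\bar s$ stay in a fixed compact subset of $(0,T)$.

Write $\bar\tau=\bar t-\bar s$, $\bar\rho=\rho(\bar x,\bar y)$ and $d=|\bar x-\bar y|$. With the derivatives of $\varphi$ taken at $(\bar\tau,\bar\rho)$, set
$$k=\frac{\varphi_\rho}\eps,\qquad q_1=\frac{\varphi_\tau}\eps+\frac\eta{(T-\bar t)^2},\qquad q_2=\frac{\varphi_\tau}\eps-\frac\eta{(T-\bar s)^2}.$$
Then
\begin{equation}\label{gap}
q_1-q_2\ge2\eta/T^2 .
\end{equation}

\vskip0.3cm
\textbf{Step 2: The maximum is not in the flat cone.}
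Suppose that $\bar\rho\le|\bar\tau|$. The Lipschitz function $(x,t)\mapsto(\rho(x,\bar y)^2-(t-\bar s)^2)_+$ vanishes at $(\bar x,\bar t)$. So, for $K$ large,
$$u(x,t)-\frac{(t-\bar s)^6}\eps-\frac\eta{T-t}-K|(x-\bar x,t-\bar t)|^3$$
has a local maximum at $(\bar x,\bar t)$. Lemma \ref{lem:flat} gives $q_1\le0$. In the same way we get $q_2\ge0$, which contradicts \eqref{gap}.

Therefore $|\bar\tau|<\bar\rho$, and in particular $d>0$ and $k>0$. Since $d$ and $\bar\rho$ are comparable, \eqref{phibounds} gives
\begin{equation}\label{omega}
\omega_\eps:=d\,(k+|q_1|+|q_2|)+d^2\,\frac{\varphi_{\rho\rho}}\eps\le C\Big(\frac\varphi\eps+d\Big)\to0\qquad\mbox{as }\eps\to0 .
\end{equation}
By \eqref{gap} and \eqref{omega}, condition \eqref{hyp} holds for small $\eps$. Fix such an $\eps$, and let $c$ be the slope given by Theorem \ref{thm:test}.

\vskip0.3cm
\textbf{Step 3: Rounding off the edge.}
Let $(x,t,y,s)$, depending on $\mu$, maximize $u(x,t)-v(y,s)-\Psi$, where
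$$\Psi=\frac1\eps\varphi\big(t-s,\rho_{c,\mu}(x,y)\big)+\frac\eta{T-t}+\frac\eta{T-s}+|(x,t,y,s)-(\bar x,\bar t,\bar y,\bar s)|^4 .$$
Since $\rho_{c,\mu}\to\rho$ uniformly, and the last term makes the maximum of \eqref{double} strict, these points converge to $(\bar x,\bar t,\bar y,\bar s)$ as $\mu\to0$. In particular $x\ne y$ for small $\mu$, so $\Psi$ is $C^2$ near the maximum point. The quantities
$$a=\Psi_t,\qquad a'=-\Psi_s,\qquad p=D_x\Psi,\qquad p'=-D_y\Psi$$
satisfy the convergence assumptions of Theorem \ref{thm:test}.

\vskip0.3cm
\textbf{Step 4: Use of the viscosity inequalities.}
Let $X,Y$ be given by Lemma \ref{lem:sums} with $\delta=\mu$. By item 2 of Theorem \ref{thm:test}, neither boundary inequality can hold. By item 1, $p$ and $p'$ are non-zero. So both interior inequalities hold. We multiply the second one by the factor $\kappa$ of item 3, and obtain
\begin{align*}
a-\sum_iX\xi_i\cdot\xi_i+H(x,t,p)&\le0,\\
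\kappa a'-\sum_iY\xi_i'\cdot\xi_i'+\kappa H(y,s,p')&\ge0 .
\end{align*}
The spatial Hessian of $\Psi$ is
$$\frac{\varphi_{\rho\rho}}\eps D\rho_{c,\mu}\otimes D\rho_{c,\mu}+\frac{\varphi_\rho}\eps D^2\rho_{c,\mu}+o(1),$$
where the derivatives of $\varphi$ converge to their values at $(\bar\tau,\bar\rho)$, and $o(1)$ refers to $\mu\to0$. Item 3 and Lemma \ref{lem:sums} thus give
$$\sum_i\big(X\xi_i\cdot\xi_i-Y\xi_i'\cdot\xi_i'\big)\le C\omega_\eps+o(1).$$
For small $\mu$ we have $|x-y|+|t-s|\le Cd$. So (F) and item 1 give
$$|\kappa H(y,s,p')-H(x,t,p)|\le Cdk\le C\omega_\eps .$$
We subtract the two viscosity inequalities, use $|\kappa-1||a'|\le C\omega_\eps+o(1)$, and let $\mu\to0$. This yields $q_1-q_2\le C\omega_\eps$. For small $\eps$, this contradicts \eqref{gap} and \eqref{omega}.
\end{proof}

\subsection{Verification of the properties of the test function}\label{sec:test}

\begin{proof}[Proof of Theorem \ref{thm:test}]
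Set $C_1=2+4C_0$ and
\begin{equation}\label{Lambda}
\Lambda=C_0(1+\Gamma)+LC_1+1 .
\end{equation}
Constants $C$, and those implied by $O(d)$, depend only on the data. We take $d_0$ small. In particular, $C_0d_0\le1/2$, and $\zeta=1$ within distance $2d_0$ of $\dO$. By \eqref{hyp}, $d>0$. We write $z=(\bar x-\bar y)/d$ and $\bar w=b(\bar x)-b(\bar y)$.

\vskip0.3cm
\textbf{Step 1: Choice of the slope.}
If $\bar x$ or $\bar y$ belongs to $\Omega$, we take $c=0$. Suppose that both belong to $\dO$. Then $\rho(\bar x,\bar y)=d$, so $|\bar t-\bar s|<d$. By \eqref{taylor},
\begin{equation}\label{tangent}
|z\cdot\nu(\bar x)|\le C_0d,\qquad|z\cdot\nu(\bar y)|\le C_0d .
\end{equation}
Let $h$ and $h'$ be the tangential parts of $z$ at $\bar x$ and at $\bar y$. Define
$$e=\frac h{|h|},\qquad e'=\frac{h'}{|h'|},\qquad V=\frac{q_1}{k|h|},\qquad V'=\frac{q_2}{k|h'|}.$$
We have $1-C_0d\le|h|,|h'|\le1$ and $|e-z|,|e'-z|\le2C_0d$. Hence $\ell=d+|\bar t-\bar s|+|e-e'|\le C_1d$, and
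\begin{align*}
k(V-V')&\ge q_1-q_2-2C_0d\,(|q_1|+|q_2|),\\
kL\ell\,(1+|V|+|V'|)&\le2LC_1d\,(k+|q_1|+|q_2|).
\end{align*}
We require $C_*>2C_0+2LC_1$. Then \eqref{hyp} implies the premise of \eqref{Genv}. We choose
\begin{equation}\label{choice}
c=-\gamma_*(\bar x,\bar t,e,V),\qquad\mbox{so that}\qquad c+\gamma^*(\bar y,\bar s,e',V')\le LC_1d .
\end{equation}

\vskip0.3cm
\textbf{Step 2: Gradients.}
It is enough to prove items 1--3 along every subsequence on which $m'(b(x)-b(y))$ converges, say to $\bar m\in[-A,A]$. If $\bar w\ne0$, then $\bar m=A\operatorname{sign}\bar w$. So in all cases $\bar m\bar w\ge0$. The vectors $D_x\rho_{c,\mu}$ and $-D_y\rho_{c,\mu}$ at $(x,y)$ converge to
\begin{align*}
P&=\lambda z+\big(\zeta(\bar x)\bar m+\Lambda\lambda d\big)\nu(\bar x)+A|\bar w|D\zeta(\bar x),\\
P'&=\lambda z+\big(\zeta(\bar x)\bar m-\Lambda\lambda d\big)\nu(\bar y),
\end{align*}
where $\lambda$ is evaluated at $(\bar x,\bar y)$. Thus $p\to kP$ and $p'\to kP'$. Since $|\bar w|\le d$, we have $|P|\le C$ and $|P-P'|\le Cd$. By \eqref{taylor},
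$$P\cdot z=\lambda+\zeta(\bar x)\frac{\bar m\bar w}d+O(d)\ge\frac{\lambda_0}2 .$$
Item 1 follows.

\vskip0.3cm
\textbf{Step 3: Boundary inequalities.}
Suppose that $x\in\dO$ along a subsequence. Then $\bar x\in\dO$ and $b(x)-b(y)\ge0$, so $\bar m\ge m'(0)=c$ by convexity. By lower semicontinuity, it suffices to show that $\underline B(\bar x,\bar t,q_1,kP)>0$. Likewise, if $y\in\dO$ along a subsequence, then $\bar y\in\dO$ and $\bar m\le c$, and it suffices to show that $\overline B(\bar y,\bar s,q_2,kP')<0$. In both situations $\zeta=1$ near $\bar x$. We distinguish three cases.

\vskip0.2cm
\textbf{Case 1:} $\bar x\in\dO$ and $\bar y\in\Omega$. Then $\bar w>0$ and $\bar m=A$. So $P\cdot\nu(\bar x)\ge A-1$ and $|P_\parallel|\le1$, which gives $\underline B\ge k(A-1-\Gamma)>0$.

\vskip0.2cm
\textbf{Case 2:} $\bar x\in\Omega$ and $\bar y\in\dO$. Then $\bar m=-A$, and in the same way $\overline B\le k(1-A+\Gamma)<0$.

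\vskip0.2cm
\textbf{Case 3:} $\bar x,\bar y\in\dO$. Then $\lambda=1$, and the tangential parts of $P$ and $P'$ are $h$ and $h'$. We use \eqref{tangent} and \eqref{choice}. If $\bar m\ge c$, then
\begin{align*}
\frac1k\,\underline B(\bar x,\bar t,q_1,kP)&=z\cdot\nu(\bar x)+\bar m+\Lambda d+|h|\,\gamma_*(\bar x,\bar t,e,V)\\
&\ge(\Lambda-C_0-\Gamma C_0)\,d>0 .
\end{align*}
If $\bar m\le c$, then
\begin{align*}
\frac1k\,\overline B(\bar y,\bar s,q_2,kP')&=z\cdot\nu(\bar y)+\bar m-\Lambda d+|h'|\,\gamma^*(\bar y,\bar s,e',V')\\
&\le(C_0+\Gamma C_0+LC_1-\Lambda)\,d<0 .
\end{align*}
This proves item 2.

\vskip0.3cm
\textbf{Step 4: Matching of the diffusions.}
Let $S=\sigma(x,t,p)$ and $S'=\sigma(y,s,p')$. By (F) and item 1, $|S-S'|\le Cd$ for small $\mu$. Let $R$ be a matrix, chosen below, such that
\begin{equation}\label{R}
RR^\top=\kappa I,\qquad|R-I|\le Cd .
\end{equation}
Then $|\kappa-1|\le Cd$. We take for $\xi_i$ the columns of $S$, and for $\xi_i'$ the columns of $S'R$. They are bounded, give the two required decompositions, and satisfy $|\xi_i-\xi_i'|\le Cd$. Together with $|P-P'|\le Cd$, this gives the bound on $D\rho_{c,\mu}\cdot(\xi_i,\xi_i')$.

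We now differentiate twice in the direction $(\xi_i,\xi_i')$, and denote this derivative by a dot. Since $|x-y|\to d$, the first and second derivatives of $|x-y|$ are $O(d)$. So the second derivative of $\lambda|x-y|$ is $O(d)$. Since $b$ is $C^3$, both
$$\dot w=\nu(x)\cdot\xi_i-\nu(y)\cdot\xi_i'\qquad\mbox{and}\qquad\ddot w=D^2b(x)\xi_i\cdot\xi_i-D^2b(y)\xi_i'\cdot\xi_i'$$
are $O(d)$. Finally $|m'|\le A$ and $|m(w)|\le A|w|=O(d)$. Therefore
\begin{equation}\label{hess}
D^2\rho_{c,\mu}\,(\xi_i,\xi_i')\cdot(\xi_i,\xi_i')\le Cd+\zeta(x)\,m''(w)\,\dot w^2 .
\end{equation}
It remains to control the last term.

\vskip0.2cm
\textbf{Case 1:} $\bar w\ne0$ or $\bar x\notin\operatorname{supp}\zeta$. Then $\zeta(x)m''(w)\to0$ as $\mu\to0$, and we take $R=I$.

\vskip0.2cm
\textbf{Case 2:} $\bar w=0$ and $\bar x\in\operatorname{supp}\zeta$. Then $|\nu(\bar x)|=1$, and $|z\cdot\nu(\bar x)|\le C_0d$ by \eqref{taylor}. So the component of $P$ orthogonal to $\nu(\bar x)$ has length at least $\lambda_0/2$. As $|P|\le C$, the angle between the lines $\R P$ and $\R\nu(\bar x)$ is at least $1/C$. By (F) and compactness, the vectors
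$$\alpha=S^\top\nu(x),\qquad\alpha'=S'^\top\nu(y)$$
satisfy $|\alpha|\ge1/C$ and $|\alpha-\alpha'|\le Cd$ for small $\mu$. Let $O$ be the rotation that maps $\alpha'/|\alpha'|$ to $\alpha/|\alpha|$ and fixes the vectors orthogonal to both, with $O=I$ if these two directions coincide. Define $R^\top=(|\alpha|/|\alpha'|)\,O$. Then \eqref{R} holds with $\kappa=|\alpha|^2/|\alpha'|^2$. Moreover, $\dot w$ is the $i$-th component of $\alpha-R^\top\alpha'=0$. So the last term in \eqref{hess} vanishes.

\vskip0.2cm
This proves item 3. None of the constants $C$ depends on $C_*$, so we conclude by taking $C_*$ large.
\end{proof}

\section{Level-set flow and effective contact law}

In this section we derive Theorems \ref{thm:flow} and \ref{thm:hom} from the comparison principle.

\subsection{Existence, invariance and stability}

\begin{lem}[Initial barriers]\label{lem:bar}
Let $u_0\in C(\Om)$ and $\delta>0$. There are $C^2$ functions $\phi^\pm_\delta$ with
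$$u_0-3\delta\le\phi^-_\delta(\cdot,0)\le u_0\le\phi^+_\delta(\cdot,0)\le u_0+3\delta,$$
such that $\phi^-_\delta$ is a sub-solution and $\phi^+_\delta$ is a super-solution for every law with $|\gamma|\le\Gamma$.
\end{lem}

\begin{proof}
Choose $\phi_0\in C^2(\R^N)$ with $|\phi_0-u_0|\le\delta$ on $\Om$, and set
$$\phi^\pm_\delta=\phi_0\pm\big(\delta+\delta e^{Kb}+K't\big).$$
If $\delta K>(1+\Gamma)\max_{\Om}|D\phi_0|$, then $\pm\partial_\nu\phi^\pm_\delta>\Gamma|D_\parallel\phi^\pm_\delta|$ on $\dO$. By \eqref{Fbound}, the interior inequalities hold for $K'$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
\textbf{Step 1: Existence and uniqueness.}
Uniqueness follows from Theorem \ref{thm:comp}. For existence we use Perron's method \cite[Section 4]{CIL}. Let $u$ be the supremum of all sub-solutions that are at most $u_0$ at time $0$. By Lemma \ref{lem:bar} and comparison, $\phi^-_\delta\le u\le\phi^+_\delta$ for every $\delta$. Hence $u^*=u_*=u_0$ at time $0$. Since $F_*$ and $\underline B$ are lower semicontinuous, $u^*$ is a sub-solution, and so $u=u^*$.

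Suppose that $u_*$ fails to be a super-solution at a point of $Q$. Then some $\phi$ touches $u_*$ strictly from below there, with $\phi_t+F^*<0$, and with $\overline B<0$ if the point is on the boundary. These inequalities persist nearby, so $\phi$ is a local sub-solution. Replacing $u$ near the point by $\max(u,\phi+\delta)$, with $\delta$ small, gives a larger competitor. This is impossible. So $u_*$ is a super-solution, and Theorem \ref{thm:comp} gives $u\le u_*$. Thus $u$ is a solution.

\vskip0.3cm
\textbf{Step 2: Level sets.}
Let $u,v$ be the solutions with data $u_0,v_0$, and assume that $\{u_0\ge0\}\subset\{v_0\ge0\}$. Fix $\delta>0$. On the compact set $\{v_0\le-\delta/2\}$ we have $u_0\le-\delta'$ for some $\delta'>0$. Let $\chi(r)=\delta'(e^{K(r+\delta)}-1)$, with $K>0$ so large that $\chi(-\delta/2)\ge\max u_0$. Then $u_0\le\chi(v_0)$, and comparison gives $u\le\chi(v)$. So $u\ge0$ implies $v\ge-\delta$. As $\delta$ is arbitrary, $\{u\ge0\}\subset\{v\ge0\}$. The statement for $\{u>0\}$ follows by symmetry.

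\vskip0.3cm
\textbf{Step 3: Stability.}
Let $u_j$ be the solution for $\gamma_j$. Then $\phi^-_\delta\le u_j\le\phi^+_\delta$ for all $j$ and $\delta$. So the half-relaxed limits $\overline u=\limsup^*u_j$ and $\underline u=\liminf_*u_j$ are bounded, and equal $u_0$ at time $0$. The assumption on $\gamma_j$ allows us to pass to the limit in the boundary inequalities. By the stability of viscosity inequalities \cite[Section 6]{CIL}, $\overline u$ is a sub-solution and $\underline u$ is a super-solution for $\gamma$. Comparison gives $\overline u\le u\le\underline u$, which is the required convergence.
\end{proof}

\subsection{Proof of the homogenization result}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Write $\gamma_j=-\cot\theta_j$, $\gamma_r=-\cot\theta_r$ and $\gamma_a=-\cot\theta_a$. For the law \eqref{hyst}, we have $\gamma_*=\gamma_a$ if $V>0$ and $\gamma_*=\gamma_r$ if $V\le0$. As in Step 3 above, the half-relaxed limits of $u_j$ are bounded and equal $u_0$ at time $0$. By comparison and symmetry, it suffices to prove that $\overline u=\limsup^*u_j$ is a sub-solution for \eqref{hyst}.

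\vskip0.3cm
\textbf{Step 1: Reduction to advancing test functions.}
Since $\gamma_j\ge\gamma_r$, each $u_j$ is a sub-solution for the law $\gamma_r$, and hence so is $\overline u$. This gives the required alternative, except when $\phi$ touches $\overline u$ from above at a point $(x_0,t_0)$ with
$$x_0\in\dO,\qquad\phi_t>0,\qquad D_\parallel\phi\ne0 .$$
We show that in this case $\partial_\nu\phi+\gamma_a|D_\parallel\phi|\le0$ at $(x_0,t_0)$. Suppose the contrary. Adding constants, we may assume that $\overline u(x_0,t_0)=\phi(x_0,t_0)=0$.

\vskip0.3cm
\textbf{Step 2: A stationary barrier.}
Set
$$\psi(x)=\phi(x,t_0)-\alpha b(x)-Kb(x)^2+|x-x_0|^2 .$$
We choose $\alpha>0$ so small that $\partial_\nu\psi+\gamma_a|D_\parallel\psi|>0$ at $x_0$. The vector $D\psi(x_0)$ does not depend on $K$ and is not parallel to $\nu(x_0)$. The term $-Kb^2$ contributes $2K|\sigma^\top\nu|^2$ to $F$ at $x_0$. So by (F), we can choose $K$ such that $F(x_0,t_0,D\psi,D^2\psi)>0$ there.

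We then fix $r,\delta_0>0$ so small that the following hold for $x\in D=\Om\cap\overline B_r(x_0)$ and $|t-t_0|\le r$:
\begin{itemize}
\item $\overline u\le\phi$, $\phi_t\ge\delta_0$, and $\psi(x)\ge\phi(x,t_0)+|x-x_0|^2$;
\item $D\psi\ne0$ and $F(x,t,D\psi,D^2\psi)>0$;
\item $D\cap\dO$ is an arc on which $\psi$ is strictly monotone and $\partial_\nu\psi+(\gamma_a-\delta_0)|D_\parallel\psi|>0$.
\end{itemize}
Let $\mathcal C=D\times[t_0-h,t_0+h)$, with $h$ small compared with $r^2$. Let $\Sigma$ be the part of $\overline{\mathcal C}$ where $t=t_0-h$ or $|x-x_0|=r$. On the first piece of $\Sigma$ we have $\overline u\le\psi-\delta_0h$, and on the second $\overline u\le\psi-r^2/2$. Since $\Sigma$ is compact, there is $\delta>0$ such that
\begin{equation}\label{Sigma}
u_j\le\psi-\delta\quad\mbox{on }\Sigma,\qquad\mbox{for all large } j .
\end{equation}

\vskip0.3cm
\textbf{Step 3: Pinning at a defect.}
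Pick a point $x_*$ in the interior of the arc with $0<\psi(x_*)<\delta/4$. By assumption, there are $x_j\to x_*$ with $\gamma_j(x_j)\to\gamma_a(x_*)$. Put $\beta_j=\psi(x_j)$. For large $j$, we have $\gamma_j>\gamma_a-\delta_0$ near $x_j$. Since $\psi$ is strictly monotone on the arc, there is $\delta_j\in(0,\delta/2)$ such that
\begin{equation}\label{defect}
\partial_\nu\psi+\gamma_j|D_\parallel\psi|>0\quad\mbox{on }D\cap\dO\cap\{\beta_j\le\psi\le\beta_j+\delta_j\}.
\end{equation}
Define $W=\beta_j-\delta/2+K_j(\psi-\beta_j)_+^3$, with $K_j>0$ so large that $W>\sup u_j$ where $\psi\ge\beta_j+\delta_j$. By \eqref{Sigma}, $u_j\le W$ on $\Sigma$.

We claim that $u_j\le W$ in $\mathcal C$. Otherwise, for small $\eta>0$, the function $u_j-W-\eta/(t_0+h-t)$ has a positive maximum at a point of $\mathcal C\setminus\Sigma$ where $\psi<\beta_j+\delta_j$. The time derivative of the test function is positive. If $\psi\le\beta_j$ at this point, then $DW=0$ and $D^2W=0$, which contradicts Lemma \ref{lem:flat}. If $\psi>\beta_j$, then $F(x,t,DW,D^2W)>0$ by \eqref{geom}, and the boundary operator is positive by \eqref{defect} if the point lies on the wall. This contradicts Definition \ref{def}, and the claim follows.

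For large $j$, we have $W=\beta_j-\delta/2\le-\delta/4$ on $\{\psi<\psi(x_*)/2\}$. This set is a neighbourhood of $x_0$ that does not depend on $j$. Hence $\overline u(x_0,t_0)\le-\delta/4$, which contradicts $\overline u(x_0,t_0)=0$.
\end{proof}

\end{document}
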